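\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]{\it #1.}}{\hfill$\square$\end{trivlist}}

\def\mc{{\mathbb{C}}}
\def\gl{{\mathrm{GL}}}
\def\mm{{\mathfrak{m}}}
\def\ee{{\mathcal{E}}}
\def\ff{{\mathcal{F}}}
\def\uu{{\mathcal{U}}}
\def\mult{{\mathrm{mult}}}
\def\hgt{{\mathrm{ht}}}
\def\lin{{\mathrm{lin}}}
\def\eps{\varepsilon}

\begin{document}
\title{Relations among multisymmetric polynomials\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ideal of relations among minimal generators of the algebra of multisymmetric polynomials in $m$ vector variables of dimension $n$ is generated in degree $O(n\log^2n)$, uniformly in $m$. There is no uniform linear bound: for $m\geq n$, relations of degree at least $cn(\log n/\log\log n)^{3/2}$ are needed. For fixed $m\geq2$ the top degree of a minimal relation is asymptotic to $mn$, and for $m=2$ it is exactly $2n$. The $\gl_m$-module of minimal relations is determined in dimension four.
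\end{abstract}

\section{Introduction}

Let $S_n$ permute the rows of an $n\times m$ matrix $(x_{ij})$ of indeterminates. The invariants form the algebra $R_{n,m}=\mc[x_{ij}]^{S_n}$ of {\it multisymmetric polynomials}. Every $w\in\mc[x_1,\ldots,x_m]$ gives an invariant
$$[w]:=\sum_{i=1}^n w(x_{i1},\ldots,x_{im}).$$
By a classical theorem, the {\it polarized power sums} $[w]$, with $w$ a monomial of degree between $1$ and $n$, generate $R_{n,m}$ minimally. Write $\beta(n,m)$ for the top degree in a minimal homogeneous generating system of the ideal of relations among them.

Domokos \cite{domokos} proved $\beta(n,m)\leq n^2-n+2$, using Derksen's bound for syzygies \cite{derksen}. Domokos and Pusk\'as \cite{dp} found the minimal relations for $n=3$ and all $m$, and showed that $\beta(n,m)\geq 2n$ for $m\geq n$. Their lower bound is attained for $n=2,3$. To our knowledge, neither general bound has been improved since. Among later related works, \cite{fjls} discusses the cases $m=2$, $n=4,5$, and \cite{ercan} studies the Koszul homology of the polarized power sums in low degrees and for two-column partitions.

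Here we show that $\max_m\beta(n,m)$ is nearly linear in $n$, but not linear, and we locate it within a factor $(\log n)^{1/2+o(1)}$ (see Theorem~\ref{thm:uniform}). For fixed $m$ we obtain its exact asymptotics (see Theorem~\ref{thm:fixed}). We also extend the multiplicity formula in the main theorem of \cite{dp} to all $n$ for partitions with second part at most three, and to all partitions for $n=4$ (see Theorem~\ref{thm:mult} and Corollary~\ref{cor:four}). The common starting point is a description of the dual of the space of minimal relations by functions on germs of hypersurfaces.

\section{Preliminaries}\label{sec:prel}

Throughout, $n,m\geq2$ and $N:=n+1$. Put $A:=\mc[x_1,\ldots,x_m]=\bigoplus_dA_d$ and $\mm:=(x_1,\ldots,x_m)$. Let $\ee$ be the symmetric algebra of the graded vector space $\mm$, and let $t(w)\in\ee$ be the element corresponding to $w\in\mm$. Let $\ff$ be the subalgebra generated by the $t(w)$ with $\deg w\leq n$. Denote by $I$ the kernel of the surjection $\varphi:\ee\to R_{n,m}$, $t(w)\mapsto[w]$, and set $K:=I\cap\ff$. The {\it space of minimal relations} is $K/\ff^+K$, where $+$ indicates the part of positive degree.

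All these spaces are polynomial $\gl_m$-modules; see \cite{macdonald} for the facts used about such modules. Let $V_\lambda$ be the irreducible module labeled by a partition $\lambda$, and $\hgt(\lambda)$ the number of non-zero parts of $\lambda$. Following \cite{dp}, write $\mult_n(\lambda)$ for the multiplicity of $V_\lambda$ in $K/\ff^+K$. It is independent of $m\geq\hgt(\lambda)$ by \cite[Corollary 2.5]{dp}. It vanishes when $\hgt(\lambda)\leq1$, because $R_{n,1}$ is a polynomial ring.

For $w\in\mm$ define $e_k(w)\in\ee$, homogeneous of degree $k$ in $w$, by
$$\Delta(1-w):=\exp\Bigl(-\sum_{j\geq1}t(w^j)/j\Bigr)=\sum_{k\geq0}e_k(w).$$
Then $\Delta(uv)=\Delta(u)\Delta(v)$ and $\varphi(\Delta(u))=\prod_iu(x_{i1},\ldots,x_{im})$. Let $E(w_1,\ldots,w_k)$ be the symmetric multilinear map with $E(w,\ldots,w)=e_k(w)$. It is a non-zero multiple of $t(w_1)\cdots t(w_k)$ plus products with fewer factors. Hence its values on the multisets of non-constant monomials form a basis of $\ee$. Under $\varphi$ they go to zero if $k>n$, and to non-zero multiples of distinct orbit sums if $k\leq n$. Thus $I$ is spanned by the $e_k(w)$ with $k>n$. As an ideal, $I$ is generated by the $E(w_1,\ldots,w_N)$, see \cite[Theorem 2.5]{domokos}. Such infinite presentations go back to Junker; see \cite{domokos} and \cite{vaccarino} for their history.

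Let $\lin:I/\ee^+I\to\ee^+/(\ee^+)^2=\mm$ be the map taking the linear part. It sends $E(w_1,\ldots,w_k)$ to $-w_1\cdots w_k/k$.

\begin{lemma}\label{lemma:split}
As a $\gl_m$-module, $I/\ee^+I\cong K/\ff^+K\oplus\mm^N$, and the first summand is the kernel of $\lin$.
\end{lemma}

\begin{proof}
Since $\varphi(\ff)=R_{n,m}$, there is a $\gl_m$-equivariant linear map $\sigma:\mm^N\to I$ with $\sigma(w)-t(w)\in\ff$. The $\sigma(w)$, for the monomials $w\in\mm^N$, generate $\ee$ freely over $\ff$, and together with $K$ they generate $I$. This gives the decomposition. Since $I$ vanishes in degrees at most $n$, we have $\lin(K)=0$ and $\lin(\sigma(w))=w$.
\end{proof}

A {\it polynomial on} $\mm$ means a polynomial in finitely many coefficients of $w\in\mm$; it can be evaluated on power series as well. Besides degree we use a second grading: the coefficient of $x^\alpha$ has {\it multiweight} $\alpha$ and {\it weight} $|\alpha|$.

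\begin{definition}
A polynomial $\phi=\sum_{k>n}\phi_k$ on $\mm$, with $\phi_k$ homogeneous of degree $k$, is {\rm admissible} if $\phi(v+w-vw)-\phi(w)$ has degree at most $n$ in $w$.
\end{definition}

Let $U$ be the group of substitutions $x_i\mapsto x_i+\sum_{j>i}c_{ij}x_j$.

\begin{proposition}\label{prop:dual}
The rule $\phi_k(w)=\theta(e_k(w))$ identifies the elements $\theta$ of the graded dual of $I/\ee^+I$ with the admissible polynomials. If $\lambda_2>0$, then $\mult_n(\lambda)$ is the dimension of the space of $U$-invariant admissible polynomials of multiweight $\lambda$.
\end{proposition}

\begin{proof}
By the basis above, the rule identifies the graded dual of $I$ with the polynomials having no terms of degree at most $n$. Extend $\theta$ to $\ee$ by zero on the $e_k(w)$ with $k\leq n$. Multiplicativity of $\Delta$ gives
$$\phi(v+w-vw)-\phi(v)-\phi(w)=\sum_{j,k\geq1}\theta\bigl(e_j(v)e_k(w)\bigr).$$
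The products on the right with $k>n$ span $\ee^+I$, which proves the first statement. The second follows from Lemma~\ref{lemma:split}, since the $U$-invariant linear forms on $V_\lambda$ make up a line of multiweight $\lambda$.
\end{proof}

Call a polynomial $f$ on $\mm$ {\it unit-invariant} if $f(uw)=f(w)$ for all $u\in1+\mm$. This is a variant of the notion of a differentially homogeneous polynomial (see \cite{etesse}).

\begin{corollary}\label{cor:unit}
If there is a non-zero unit-invariant polynomial $f$, homogeneous of degree $k\leq N$ and weight $d>k$, then $\beta(n,m)\geq d+N-k$.
\end{corollary}

\begin{proof}
After multiplying by a power of the coefficient of $x_1$, we may assume $k=N$. The part of $f(v+w-vw)$ of degree $N$ in $w$ is $f((1-v)w)=f(w)$, so $f$ is admissible. If the corresponding $\theta$ vanished on $K/\ff^+K$, it would be $\ell\circ\lin$ for a non-zero linear form $\ell$ on $A_d$. Then $f$ would have the non-zero component $-\ell(w^d)/d$ of degree $d>N$, a contradiction.
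\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:mult}
\begin{itemize}
\item[(i)] If $\mult_n(\lambda)\neq0$, then $\lambda_2\geq2$ and
$$\lambda_1+\lambda_2\leq2\bigl(n+2-\hgt(\lambda)\bigr).$$
\item[(ii)] Suppose $\lambda_2\leq3$. Then $\mult_n(\lambda)=1$ if, for some $r\geq1$,
\begin{align*}
\lambda&=(a,2^r)&&\mbox{with }\ n+1-r\leq a\leq2(n-r),\quad\mbox{or}\\
\lambda&=(a,3,2^{r-1})&&\mbox{with }\ n+1-r\leq a\leq2(n-r)-2,
\end{align*}
and $\mult_n(\lambda)=0$ otherwise.
\end{itemize}
\end{theorem}

For $n=3$ this leaves exactly the partitions $(3,2)$, $(4,2)$, $(2,2,2)$ of \cite[Theorem 3.1]{dp}. The case $r=n-1$ is the equality $\mult_n(2^n)=1$ of \cite[Theorem 3.2]{dp}. One further calculation settles the next dimension.

\begin{corollary}\label{cor:four}
We have $\mult_4(\lambda)=1$ for
$$\lambda=(4,2),\ (5,2),\ (4,3),\ (3,2,2),\ (6,2),\ (4,4),\ (4,2,2),\ (2,2,2,2),$$
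and $\mult_4(\lambda)=0$ for all other $\lambda$. In particular $\beta(4,m)=8$ for all $m\geq2$.
\end{corollary}

\begin{theorem}\label{thm:fixed}
For all $n,m\geq2$,
$$2n\leq\beta(n,m)\leq\max_{2\leq k\leq m}k(n+2-k)\leq mn.$$
In particular $\beta(n,2)=2n$. For every fixed $m\geq2$,
$$\lim_{n\to\infty}\frac{\beta(n,m)}{n}=m.$$
\end{theorem}

Theorem~\ref{thm:mult} (i) implies $\hgt(\lambda)\leq n$, so $\beta(n):=\max_m\beta(n,m)$ equals $\beta(n,m)$ for all $m\geq n$. Our principal result concerns this number.

\begin{theorem}\label{thm:uniform}
There are absolute constants $c,C>0$ such that for all $n\geq3$,
$$c\,n\Bigl(\frac{\log n}{\log\log n}\Bigr)^{3/2}\leq\beta(n)\leq C\,n(\log n)^2.$$
\end{theorem}

Thus $\beta(n)=n^{1+o(1)}$, and neither of the earlier bounds $2n\leq\beta(n)\leq n^2-n+2$ has the right order of magnitude. We do not determine the exact power of the logarithm, nor a closed formula for $\mult_n(\lambda)$ when $\lambda_2\geq4$ and $n\geq5$.

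\section{Reduction to hypersurfaces}\label{sec:hyper}

Write $x:=x_1$ and $y=(y_1,\ldots,y_{m-1}):=(x_2,\ldots,x_m)$. Variables used as subscripts indicate partial derivatives, and $\eps:=w_x(0)$. If $\eps\neq0$, then the germ $w=0$ is the graph $x=g(y)$ of a power series $g=\sum_{\alpha\neq0}g_\alpha y^\alpha$. For a polynomial $P$ in the $g_\alpha$, let $P[w]$ be its value on this series. Then $P[w]$ is a polynomial in $\eps^{-1}$ and the coefficients of $w$. It is homogeneous of degree zero, and it does not change when $w$ is multiplied by a unit. If $P$ has degree $r$ and multiweight $\mu$, then $P[w]$ has multiweight $(-r,\mu)$. We denote by $\nu(P)$ the order of the pole of $P[w]$ along $\eps=0$.

Let $P[w](x)$ be the power series obtained from $P[w]$ by replacing the Taylor coefficients of $w$ at the origin with those at $(x,0)$. It is the value of $P$ on the level hypersurface of $w$ through $(x,0)$. To a finite sequence $(P_j)_{j>n}$ of polynomials attach the functions
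\begin{equation}\label{eq:res}
\phi_k(w)=\mathop{\mathrm{Res}}_{x=0}\ w(x,0)^{k-1}w_x(x,0)\sum_{j>n}x^{-j}P_j[w](x)\,dx\qquad(k>n).
\end{equation}
They are polynomials in $\eps^{-1}$ and the coefficients of $w$, and only finitely many are non-zero.

\begin{proposition}\label{prop:hyper}
Formula (\ref{eq:res}) is a bijection from the sequences $(P_j)$ for which no $\phi_k$ has a pole along $\eps=0$ onto the admissible polynomials. Its inverse is $P_j(g)=\phi_j(x-g(y))$.

The polynomial $\phi$ is $U$-invariant of multiweight $\lambda$ if and only if each $P_j$ is homogeneous of degree $j-\lambda_1$ and multiweight $(\lambda_2,\ldots,\lambda_m)$, involves no $g_\alpha$ with $|\alpha|=1$, and is invariant under the subgroup $U'\subset U$ fixing $x$.
\end{proposition}

\begin{proof}
Write the level set $w=\tau$ as $x=g_0(\tau)+g_+(\tau,y)$, where $g_0(0)=0$ and $g_+(\tau,0)=0$. The series $g_0$ has order one. Put
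$$G_w(\tau):=\sum_{j>n}g_0(\tau)^{-j}P_j(g_+(\tau,\cdot)).$$
The substitution $\tau=w(x,0)$ shows that (\ref{eq:res}) is equivalent to
\begin{equation}\label{eq:cong}
\phi(w/\tau)\equiv G_w(\tau)\pmod{\tau^{-n}\mc[[\tau]]}.
\end{equation}

Let $\phi$ be admissible, and put $P_j(g)=\phi_j(x-g)$. Then $G_w=\phi(\bar w)$ with $\bar w=(x-g_+)/g_0$. The series $w-\tau$ and $x-g_0-g_+$ differ by a unit factor of $\mc[[\tau,x,y]]$. Dividing each by its value at $x=y=0$, we get $1-w/\tau=(1-v)(1-\bar w)$, where the coefficients of $v$ lie in $\mc[[\tau]]$. The coefficients of $\bar w$ have at most simple poles, so admissibility gives (\ref{eq:cong}).

Conversely, suppose that (\ref{eq:res}) defines a polynomial $\phi$. For $w=x-g(y)$ we have $g_0=\tau$ and $g_+=g$, so (\ref{eq:cong}) yields $P_j(g)=\phi_j(x-g)$. Now let $w$ be arbitrary with $\eps\neq0$, let $v\in\mm$, and put $w'=w-v(w-\sigma)$ with a new variable $\sigma$. Since $w'_x(0)$ is invertible in $\mc[[\sigma]]$, the congruence (\ref{eq:cong}) holds for $w'$ over this ring. Set $\sigma=\tau$. Then $w'-\tau=(1-v)(w-\tau)$, so $G_{w'}$ becomes $G_w$. Hence $\phi(v+w/\tau-vw/\tau)-\phi(w/\tau)$ has a pole of order at most $n$ in $\tau$, which means that $\phi$ is admissible.

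The last statement follows from the two mutually inverse formulae. Indeed, they commute with $U'$ and with rescaling the variables, and adding a linear form in $y$ to $x$ only translates the linear part of $g_+$.
\end{proof}

\section{Pole orders}\label{sec:poles}

\begin{lemma}\label{lemma:suff}
If $j+\nu(P_j)\leq2N$ for all non-zero $P_j$, then the functions (\ref{eq:res}) are polynomials.
\end{lemma}

\begin{proof}
Write $w(x,0)=xv(x)$ and $\nu=\nu(P_j)$. The contribution of $P_j$ to $\phi_k$ is the coefficient of $x^{j-k}$ in the product of
$$v^{k-1}(v+xv')^{1-\nu}=\sum_{i\geq0}\binom{1-\nu}{i}(xv')^iv^{k-\nu-i}$$
and a series with polynomial coefficients. Only the terms with $i\leq j-k$ matter, and for these $k-\nu-i\geq2k-\nu-j\geq0$.
\end{proof}

\begin{lemma}\label{lemma:nu}
If $P\neq0$ has degree $r$ and multiweight $\mu$, and involves no $g_\alpha$ with $|\alpha|=1$, then $\nu(P)\geq\mu_1+r$.
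\end{lemma}

\begin{proof}
Specialize to $w=y_1+\gamma(x,y_2,\ldots,y_{m-1})$. Every $g$ with $g_{y_1}(0)\neq0$ arises in this way, so $P[w]$ remains non-zero. Replacing $\gamma$ by $c\gamma$ replaces $g$ by $g(y_1/c,y_2,\ldots)$. Hence $P[w]$ is homogeneous of degree $-\mu_1$ in the coefficients of $\gamma$. Each $g_\alpha$ with $|\alpha|\geq2$ vanishes when $\gamma$ is linear, so every term of $P[w]$ has degree at least $r$ in the coefficients other than $\eps$. Its degree in $\eps$ is therefore at most $-\mu_1-r$.
\end{proof}

Poles coming from different $P_j$ can cancel in (\ref{eq:res}). We limit this cancellation by a standard total positivity argument.

\begin{lemma}\label{lemma:tp}
Let $\Pi(s)$ be a product of $L$ factors of the form $1+cs$ with $c>0$, and let $0\leq p\leq L$. Then the $q\times q$ matrix of the coefficients of $s^p,\ldots,s^{p+q-1}$ in the polynomials $(s+s^2)^l\Pi(s)$, $0\leq l<q$, is non-singular.
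\end{lemma}

\begin{proof}
Let $B_u$ be the linear operator that multiplies $s^v$ by $1+s$ if $v\geq u$, and fixes it otherwise. Apply $B_{q-1},\ldots,B_1$ in this order, and then multiply by the factors of $\Pi$ one at a time. This sends $s^l$ to $(s+s^2)^l\Pi$ for $l<q$. Each step has a bidiagonal matrix with non-negative entries, hence with non-negative minors. By the Cauchy--Binet formula it suffices to find a chain of index sets from $\{0,\ldots,q-1\}$ to $\{p,\ldots,p+q-1\}$ along which all minors are positive. Shift the interval by one at $p$ of the factors of $\Pi$, where the minor is $c^q$. Keep it fixed at all other steps, where the minor is $1$.
\end{proof}

\begin{proposition}\label{prop:delta}
Let $\phi\neq0$ be admissible and $U$-invariant of multiweight $\lambda$, with $\lambda_2>0$. Let $j_0$ and $j_1$ be the least and the greatest $j$ with $P_j\neq0$. Then
$$\delta:=\max_{P_j\neq0}\bigl(j+\nu(P_j)\bigr)\leq2N+2(j_1-j_0).$$
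\end{proposition}

\begin{proof}
Put $q=j_1-j_0+1$, and suppose to the contrary that $b:=\delta-2N-2q+1\geq0$. Let $Q_j$ be the coefficient of $\eps^{j-\delta}$ in $P_j[w]$. Not all $Q_j$ are zero. Write $w(x,0)=\eps x+ax^2+\cdots$ and substitute $x=\eps\xi/a$ in (\ref{eq:res}). We find that the coefficient of $\eps^{2k-\delta}$ in $\phi_k$ is $a^{-k}\sum_j\kappa_{kj}a^jQ_j$, where
$$\kappa_{kj}=\mathop{\mathrm{Res}}_{\xi=0}\ \xi^{k-1-j}(1+\xi)^{k-1}(1+2\xi)^{1+j-\delta}\,d\xi.$$
For $N\leq k<N+q$ we have $2k<\delta$, so this coefficient vanishes. Hence the square matrix $(\kappa_{kj})$, with $N\leq k<N+q$ and $j_0\leq j\leq j_1$, is singular.

The substitution $\xi=s/(1-2s)$ shows that $\kappa_{kj}$ is the coefficient of $s^j$ in $s^k(1-s)^{k-1}(1-2s)^{\delta-2k-1}$. Since $(1-2s)^2=1-4(s-s^2)$, these $q$ polynomials have the same span as
$$s^N(s-s^2)^l(1-s)^n(1-2s)^b\qquad(0\leq l<q).$$
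After replacing $s$ by $-s$ we contradict Lemma~\ref{lemma:tp}, provided that $j_0-N\leq n+b$, that is, $j_1+q+1\leq\delta$. To check this, note that $P_{j_0}$ is not constant, so $q\leq\deg P_{j_1}$. Lemma~\ref{lemma:nu} now gives $\delta\geq j_1+\lambda_2+\deg P_{j_1}\geq j_1+1+q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult} (i)]
Take $\phi$ as in Proposition~\ref{prop:delta}, and let $r_i=j_i-\lambda_1$ be the degree of $P_{j_i}$. By Lemma~\ref{lemma:nu},
$$\lambda_1+\lambda_2+2r_1\leq\delta\leq2N+2(r_1-r_0),$$
so $\lambda_1+\lambda_2\leq2(N-r_0)$. Put $\mu=(\lambda_2,\ldots,\lambda_m)$. As $P_{j_0}\neq0$, the $\gl_{m-1}$-module $V_\mu$ occurs in $S^{r_0}(V_{(2)}\oplus V_{(3)}\oplus\cdots)$. Pieri's rule gives $\mu_1\geq2$ and $r_0\geq\hgt(\mu)=\hgt(\lambda)-1$.
\end{proof}

\section{The cases $\lambda_2\leq3$ and $n=4$}

\subsection{The case $\lambda_2\leq3$}

We prove Theorem~\ref{thm:mult} (ii). Consider the constituents $V_\mu$ of the symmetric algebra of $V_{(2)}\oplus V_{(3)}\oplus\cdots$ with $0<\mu_1\leq3$. The diagram of a constituent of a tensor product contains the diagram of a constituent of each factor. Since $S^2(V_{(3)})=V_{(6)}\oplus V_{(4,2)}$, only $S^r(V_{(2)})$ and $S^{r-1}(V_{(2)})\otimes V_{(3)}$ can contribute. The module $S^r(V_{(2)})$ is the multiplicity-free sum over the partitions of $2r$ with even parts. By Pieri's rule, the only possibilities are $\mu=(2^r)$ and $\mu=(3,2^{r-1})$, each occurring once, in the $r$th symmetric power.

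The corresponding $U'$-invariant polynomials $P$ are the values at $y=0$ of
$$H:=\det(g_{y_iy_j})_{i,j=1}^r\qquad\mbox{and}\qquad\partial H/\partial y_1.$$
Implicit differentiation gives $H=\pm B/w_x^{r+2}$, where $B$ is the determinant of the Hessian of $w$ in $x,y_1,\ldots,y_r$ bordered by the gradient. By Lemma~\ref{lemma:nu}, $w_x$ does not divide $B$, so $\nu(P)=r+2$ in the first case. In the second case we apply $\partial_{y_1}-(w_{y_1}/w_x)\partial_x$. The highest pole is $\pm(r+2)w_{y_1}w_{xx}B/w_x^{r+4}$, so $\nu(P)=r+4$.

For $\lambda=(a,\mu)$ the sequence $(P_j)$ thus has a single term, with $j=a+r$. By Lemma~\ref{lemma:suff} and Proposition~\ref{prop:delta}, it gives an admissible polynomial exactly when $N\leq a+r\leq2N-\nu(P)$. These are the stated ranges.

\subsection{The case $n=4$}

We prove Corollary~\ref{cor:four}. By Theorem~\ref{thm:mult}, only $\lambda=(4,4)$ remains, and we may take $m=2$. The possible terms are $P_5=cg_4$ and $P_6=c'g_2^2$. Since $\nu(g_2^2)=6$, Proposition~\ref{prop:delta} excludes $c=0\neq c'$. Hence $\mult_4(4,4)\leq1$.

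Take $G_w=6g_0^{-5}g_4-5g_0^{-6}g_2^2$, where $g_i=g_i(\tau)$ are the coefficients of the level set $x=g(\tau,y)$. The substitutions $w\mapsto w(x,y+zx)$ define, at $z=0$, a derivation $D$ with $Dg=gg_y$. Thus
$$Dg_0=g_0g_1,\qquad Dg_2=3(g_0g_3+g_1g_2),\qquad Dg_4=5(g_0g_5+g_1g_4+g_2g_3),$$
and $DG_w=30g_0^{-4}g_5$. By (\ref{eq:cong}), $D\phi_k=0$ for $k\geq5$. Since $D\eps=w_y(0)$, the derivation $D$ raises the order of any pole along $\eps=0$. So the $\phi_k$ are polynomials, and $\mult_4(4,4)=1$.

\section{The proof of Theorem~\ref{thm:fixed}}

Theorem~\ref{thm:mult} (ii) gives $\mult_n(2n-2,2)=1$, so $\beta(n,m)\geq2n$. If $\mult_n(\lambda)\neq0$ and $\hgt(\lambda)=k$, then part (i) gives $k\geq2$ and $|\lambda|\leq k(\lambda_1+\lambda_2)/2\leq k(n+2-k)$.

For the limit we use a generalized Wronskian along the hypersurface $w=0$. Fix $m$, let $e$ be large, and put
$$L=\lceil\sqrt e\,\rceil,\qquad k=\binom{e+m-1}{m-1},\qquad l=\binom{e+m-1}{m}=\frac{ke}{m}.$$
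There are $k$ monomials $y^\alpha$ of degree at most $e$. Write $\alpha=\alpha'+L\alpha''$ with $0\leq\alpha'_j<L$, so that $|\alpha''|\leq L$, and set
$$b_\alpha:=y^{\alpha'}w_x^{L-|\alpha''|}\prod_jw_{y_j}^{\alpha''_j}.$$
The space $A/\mm^{e+1}$ has dimension $k+l$. Let $f(w)$ be the determinant, in its monomial basis, of the $b_\alpha$ together with the products of $w$ and the $l$ monomials of degree less than $e$.

For $w=x+\sum_jy_j^{L+1}/(L+1)$ we have $b_\alpha=y^\alpha$, so $f\neq0$. Replacing $w$ by $uw$, with $u\in1+\mm$, replaces $b_\alpha$ by $u^Lb_\alpha$ modulo $w$. Multiplication by $u^L$ on $A/\mm^{e+1}$ and by $u^{1-L}$ on $A/\mm^e$ both have determinant one. Hence $f$ is unit-invariant.

The degree of $f$ is $N_e=l+kL\sim e^m/m!$. Its weight is
$$ke+\sum_\alpha(L-|\alpha'|)\sim mN_e.$$
Apply Corollary~\ref{cor:unit} with the largest $e$ such that $N_e\leq N$. Since $N_{e+1}/N_e\to1$, we get $\beta(n,m)\geq(m-o(1))n$. \hfill$\square$

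\section{The upper bound in Theorem~\ref{thm:uniform}}\label{sec:upper}

Call a multilinear form $F$ on $A_{D_1}\times\cdots\times A_{D_T}$ {\it $J$-bounded} if
$$F(h^{a_1}b_1,\ldots,h^{a_T}b_T)=0\qquad\mbox{whenever }a_1+\cdots+a_T>J,$$
for all homogeneous $h\in\mm$ and all forms $b_s$ of the appropriate degrees.

\begin{lemma}\label{lemma:form}
If $K/\ff^+K$ is non-zero in degree $d$, then there is a non-zero $2n$-bounded form with $T=N$ and $\sum_sD_s=d-1$.
\end{lemma}

\begin{proof}
For $w_s\in\mm$ consider the elements
$$Z_j(w_1,\ldots,w_N):=E(x_jw_1,w_2,\ldots,w_N)-E(w_1,x_jw_2,\ldots,w_N).$$
Their classes lie in $\ker(\lin)=K/\ff^+K$, and we claim that they span it. The $E(w_1,\ldots,w_N)$ with monomial arguments span $I/\ee^+I$. Any two unordered factorizations of a monomial into $N$ non-constant monomials are connected by moving one variable at a time between factors, keeping all factors non-constant. So modulo the $Z_j$, the element $E(w_1,\ldots,w_N)$ depends only on $w_1\cdots w_N$, which proves the claim. Choose $j$, positive degrees $D_s$ with sum $d-1$, and a linear form $\theta$ on $I/\ee^+I$, such that $F=\theta\circ Z_j$ is non-zero on $\prod_sA_{D_s}$.

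Adjoin a variable $x_{m+1}$, and put $w_s=x_{m+1}^{a_s}b_s$ with $\sum a_s>2n$. By Theorem~\ref{thm:mult} (i), no multidegree occurring in the space of minimal relations has an entry greater than $2n$. Hence $Z_j(w_1,\ldots,w_N)\in\ee^+I$. This membership is preserved by the substitution $x_{m+1}\mapsto h$, so $F$ is $2n$-bounded.
\end{proof}

We bound $\sum D_s$ by a maximum principle, using norms whose constants do not depend on $m$. Fix $i\geq1$ and put $B:=(54i)^2$. Give $A_1$ a Hermitian inner product, linear in the first argument. Each $h\in A_i$ is a finite sum $\sum_rc_r\eta_r^i$ with unit vectors $\eta_r\in A_1$. For a unit vector $\xi$ set
$$h\langle\xi\rangle:=\sum_rc_r\langle\eta_r,\xi\rangle^i,\qquad
\|h\|_\xi:=\inf\sum_r|c_r|\max\{|\langle\eta_r,\xi\rangle|,\tfrac12\}^i,$$
the infimum being over all such expressions. The first quantity is the value of $h$ at the point $\langle\cdot,\xi\rangle$. The second is a norm, and $|h\langle\xi\rangle|\leq\|h\|_\xi$. If $\ell$ is a unit vector whose component orthogonal to $\xi$ has length $\rho$, then $|\langle\eta_r,\ell\rangle|\leq|\langle\eta_r,\xi\rangle|+\rho$, and so
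\begin{equation}\label{eq:lip}
\|h\|_\ell\leq\exp(2i\rho)\|h\|_\xi.
\end{equation}

\begin{lemma}\label{lemma:decay}
Let $0\neq h\in A_i$ satisfy $|h\langle\xi\rangle|\geq\frac12\|h\|_\xi$. Let $D\geq B$ and $0\leq\kappa\leq D/i^2$. Suppose that a linear form $\psi$ on $A_D$ vanishes on $hA_{D-i}$, and that $|\psi(\ell^D)|\leq\|h\|_\ell^\kappa$ for all unit vectors $\ell$. Then
$$|\psi(\xi^D)|\leq2^{-D/(2B)}\exp(\kappa)\|h\|_\xi^\kappa.$$
\end{lemma}

\begin{proof}
Define a new Hermitian norm on $A_1$ by $|\theta\xi+v|_*^2=|\theta|^2+9|v|^2$ for $v\perp\xi$. For $0\leq\rho\leq1$ we have $2i\rho\leq1+i^2\rho^2$ and $\exp(2\rho^2)\leq1+8\rho^2$. So (\ref{eq:lip}) gives
$$|\psi(\ell^D)|\leq\Lambda|\ell|_*^D\quad\mbox{for all }\ell\in A_1,\qquad\mbox{where }\Lambda:=\exp(\kappa)\|h\|_\xi^\kappa.$$
By Banach's theorem \cite{banach}, the norm of a symmetric multilinear form on a Hilbert space equals the norm of its restriction to the diagonal. Therefore $|\psi(p)|\leq\Lambda\|p\|_*$ on $A_D$, where for a form $p$ of any degree
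$$\|p\|_*:=\inf\Bigl\{\sum_r\prod_j|\ell_{rj}|_*\ :\ p=\sum_r\prod_j\ell_{rj},\ \ \ell_{rj}\in A_1\Bigr\}.$$
This norm is submultiplicative.

Let $\eta=\theta\xi+v$ be a unit vector, with $v\perp\xi$. On the circle $|z|=1/(3\sqrt B)$ we have $\|(\xi+zv)^B\|_*\leq(1+1/B)^{B/2}\leq2$. Cauchy's estimate and $\binom ik/\binom Bk\leq(i/B)^k$ give
$$\binom ik\|v^k\xi^{B-k}\|_*\leq2\bigl(3i/\sqrt B\bigr)^k=2\cdot18^{-k}.$$
Since $|\theta|^{i-k}\leq2^k\max\{|\theta|,\frac12\}^i$, summing over $1\leq k\leq i$ yields
$$\|\eta^i\xi^{B-i}-\theta^i\xi^B\|_*\leq\tfrac14\max\{|\theta|,\tfrac12\}^i.$$
Hence $\|h\xi^{B-i}-h\langle\xi\rangle\xi^B\|_*\leq\frac14\|h\|_\xi\leq\frac12|h\langle\xi\rangle|$. So $\xi^B$ is congruent modulo $h$ to a form of norm at most $\frac12$. By submultiplicativity, $\xi^D$ is congruent to a form of norm at most $2^{-\lfloor D/B\rfloor}\leq2^{-D/(2B)}$.
\end{proof}

\begin{proposition}\label{prop:core}
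Let $F\neq0$ be a $J$-bounded form on $A_{D_1}\times\cdots\times A_{D_T}$. If $2^i>4T^2$, then
$$D_1+\cdots+D_T\leq iJ+42B(J+T).$$
\end{proposition}

\begin{proof}
Suppose not. Choose exponents $a_s$, with $J':=\sum a_s\leq J$ maximal, such that
$$G(h;p_1,\ldots,p_T):=F(h^{a_1}p_1,\ldots,h^{a_T}p_T)$$
is not identically zero. Here $h\in A_i$ and $p_s\in A_{d_s}$, with $d_s=D_s-ia_s$. Then $G$ is homogeneous of degree $J'$ in $h$. By maximality it vanishes whenever some $p_s$ is a multiple of $h$.

Fix the arguments $p_s$ for which $d_s$ is less than half the average, at values keeping $G$ non-zero. From now on $s$ runs over the remaining indices. Their degrees satisfy
$$\Sigma:=\sum_sd_s>21B(J+T),\qquad d_s\geq\Sigma/(2T)\geq B.$$
Put $\kappa:=J'/\Sigma<1/(21B)$. The function
$$\bigl|G\bigl(h;(\ell_s^{d_s})_s\bigr)\bigr|\Big/\prod_s\|h\|_{\ell_s}^{\kappa d_s}$$
of $h\neq0$ and unit vectors $\ell_s$ is continuous, not identically zero, and invariant under scaling $h$. Let it attain its maximum at $h$ and $(\xi_s)$. Rescale $G$ so that the maximum is $1$. Rescale $h$ so that the least of the numbers $\|h\|_{\xi_s}$ is $1$, and let $\eta$ be a $\xi_s$ for which it is attained.

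Next we choose a scale, in the manner of the region growing argument of \cite{lr}. Put
$$z_s:=\frac{\|h\|_{\xi_s}}{\max\{|\langle\eta,\xi_s\rangle|,\frac12\}^i}\geq1,\qquad\sigma(z):=\sum_{z_s\leq z}d_s,$$
and let $Z\geq1$ maximize $\sigma(Z)/\sqrt Z$. Since $\sigma(1)\geq\Sigma/(2T)$, we have $Z\leq4T^2<2^i$. Moreover $\sigma(z)\leq\sigma(Z)\sqrt{z/Z}$ for all $z>0$, whence
\begin{equation}\label{eq:cost}
\sum_sd_s\log\Bigl(1+\frac{3Z}{z_s}\Bigr)=\int_0^\infty\frac{3Z\sigma(z)}{z(z+3Z)}\,dz\leq\pi\sqrt3\,\sigma(Z).
\end{equation}

By the maximum modulus principle there is a $\zeta$ with $|\zeta|=3Z$ such that $h':=h+\zeta\eta^i$ satisfies
\begin{equation}\label{eq:max}
\bigl|G\bigl(h';(\xi_s^{d_s})_s\bigr)\bigr|\geq\bigl|G\bigl(h;(\xi_s^{d_s})_s\bigr)\bigr|=\prod_s\|h\|_{\xi_s}^{\kappa d_s}.
\end{equation}
For all $s$ we have $\|h'\|_{\xi_s}\leq(1+3Z/z_s)\|h\|_{\xi_s}$. If $z_s\leq Z$, then $|\langle\eta,\xi_s\rangle|>\frac12$ because $Z<2^i$. Consequently
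$$|h'\langle\xi_s\rangle|\geq(3Z/z_s-1)\|h\|_{\xi_s}\geq\tfrac12\|h'\|_{\xi_s},$$
and in particular $h'\neq0$.

Start from the bound $|G(h';(\ell_s^{d_s})_s)|\leq\prod_s\|h'\|_{\ell_s}^{\kappa d_s}$, valid for all unit vectors $\ell_s$. Apply Lemma~\ref{lemma:decay} to the arguments with $z_s\leq Z$ one after another, leaving the untreated $\ell_s$ arbitrary. This gives
$$\bigl|G\bigl(h';(\xi_s^{d_s})_s\bigr)\bigr|\leq2^{-\sigma(Z)/(2B)}\exp(\kappa\sigma(Z))\prod_s\|h'\|_{\xi_s}^{\kappa d_s}.$$
Comparing with (\ref{eq:max}) and using (\ref{eq:cost}), we obtain
$$\frac{\log2}{2B}\leq(1+\pi\sqrt3)\kappa<\frac1{3B},$$
a contradiction.
\end{proof}

Take $T=N$, $J=2n$, and the least $i$ with $2^i>4N^2$. Lemma~\ref{lemma:form} and Proposition~\ref{prop:core} then give $\beta(n,m)=O(n\log^2n)$, with a constant independent of $m$.

\section{The lower bound in Theorem~\ref{thm:uniform}}

We now construct forms of large weight with a vanishing property as in Section~\ref{sec:upper}. Wronskians take care of the terms of high degree in $h$. For the terms of low degree we use a dimension count based on the law of large numbers, as in the construction of the auxiliary polynomial in Roth's theorem.

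\begin{proposition}\label{prop:construct}
For every $i\geq2$ there are integers $p,T$ with $\log T=O(i^2\log i)$, and a non-zero $T$-linear form $F$ on $\mc[y_1,\ldots,y_p]$, homogeneous of weight at least $i^3T/2$, such that
$$F(h^{a_1}b_1,\ldots,h^{a_T}b_T)=0\qquad\mbox{whenever }h(0)=0\mbox{ and }\sum_sa_s\geq4T.$$
\end{proposition}

\begin{proof}
Put $M=i^2$, $e=i^3$, and
$$k=\binom{e+M}{M},\quad c=\binom{M+i}{i},\quad p=ec,\quad q=\binom{p+i}{i},\quad l=(kqe^2)^2,\quad T=kl.$$
Then $\log p=O(i\log i)$, and $\log k$, $\log q$, $\log T$ are all $O(i^2\log i)$.

Let $\mathfrak n=(z_1,\ldots,z_M)$ and $\mathcal B=\mc[z_1,\ldots,z_M]/\mathfrak n^{e+1}$, a space of dimension $k$. Let $W$ be the determinant of $k$ elements of $\mathcal B$ in the monomial basis. The sum of the degrees of the basis monomials is $D=keM/(M+1)$.

Let $X$ be the space of $p\times M$ matrices $L$, viewed as linear maps $\mc^M\to\mc^p$. Let $\uu\subset\mc[X]$ be spanned by the functions $L\mapsto W(b_1\circ L,\ldots,b_k\circ L)$, with $b_s\in\mc[y]$. It is a non-zero $\gl_p$-stable space of forms of degree $D$. For homogeneous $b_s$, such a function vanishes unless $\sum\deg b_s=D$. Grouping $T$ arguments into $l$ blocks of size $k$, we obtain a multilinear map
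$$\Omega:\mc[y]^T\to\uu^{\otimes l}\subset\mc[X^l]$$
whose image spans $\uu^{\otimes l}$. For any non-zero linear form $\psi$ on $\uu^{\otimes l}$, the form $F=\psi\circ\Omega$ is non-zero of weight $lD\geq eT/2$. It remains to choose $\psi$.

{\it Terms of high degree.} Let $h\in\mathfrak n^i$ and $W(h^{a_1}b_1,\ldots,h^{a_k}b_k)\neq0$. The number of $s$ with $a_s\geq j$ is at most $\dim h^j\mathcal B$. This is zero if $ij>e$, and otherwise it is at most
$$\binom{e-ij+M}{M}\leq k\Bigl(1-\frac{ij}{e+M}\Bigr)^M\leq k\exp(-j/2).$$
Summing over $j\geq1$ gives $\sum a_s\leq2k$. Consequently
\begin{equation}\label{eq:high}
\Omega(h^{a_1}b_1,\ldots,h^{a_T}b_T)=0\quad\mbox{if }h\in(y_1,\ldots,y_p)^{i}\mbox{ and }\sum a_s>2T.
\end{equation}

{\it Terms of low degree.} Let $h(0)=0$ and $\deg h\leq i$. Denote by $\uu_h$ the span of all $\Omega(h^{a_1}b_1,\ldots,h^{a_T}b_T)$ with $\sum a_s=2T$. The coefficients of $h\circ L$ generate a proper homogeneous ideal of $\mc[X]$ of height at most $c$. For a fixed monomial order, its initial ideal has the same height, so it lies in the ideal generated by a set of at most $c$ variables. Call these variables, and their copies in $\mc[X^l]$, {\it marked}.

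Let $\mathfrak a\subset\mc[X^l]$ be generated by the $l$ copies of our ideal, and use the lexicographic product order. As the copies involve disjoint sets of variables, every leading monomial of $\mathfrak a$ contains a marked variable. We have $\uu_h\subset\mathfrak a^{2T}$. It follows that every leading monomial of $\uu_h$ has degree at least $2T$ in the marked variables. Otherwise, differentiating away its marked part would give an element of $\mathfrak a$ with an unmarked leading monomial (compare \cite{sullivant}).

The leading monomials of $\uu^{\otimes l}$ are the products of $l$ leading monomials of $\uu$, one in each copy. The vectors of row degrees of the leading monomials of $\uu$ list the weights of a $\gl_p$-module, so they form an $S_p$-stable multiset. The marked degree of a uniformly chosen leading monomial of $\uu$ therefore has mean at most $cD/p\leq k$, and it lies in $[0,ke]$.

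Hoeffding's inequality \cite{hoeffding} states that a sum of $l$ independent variables in $[0,R]$ exceeds its mean by $u$ or more with probability at most $\exp(-2u^2/(lR^2))$. With $u=lk$ and $R=ke$ it gives
$$\dim\uu_h\leq\exp(-2l/e^2)\dim\uu^{\otimes l}.$$

The generators of $\uu_h$ are polynomials of degree $2T$ in the fewer than $q$ coefficients of $h$. By interpolation, $\sum_h\uu_h$ is already the sum over a grid of at most $(2T+1)^q$ points. With $Q=kqe^2$ we have
$$q\log(2T+1)\leq q\log(3Q^3)<2qQ\leq2l/e^2.$$
Hence $\sum_h\uu_h$ is a proper subspace of $\uu^{\otimes l}$. Choose $\psi\neq0$ vanishing on it.

Finally, write an arbitrary $h$ with $h(0)=0$ as $h'+h''$, where $h'$ collects the terms of degree at most $i$. If $\sum a_s\geq4T$, then each term in the expansion of $F(h^{a_1}b_1,\ldots,h^{a_T}b_T)$ has at least $2T$ factors $h'$ or more than $2T$ factors $h''$. It vanishes by the choice of $\psi$ or by (\ref{eq:high}).
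\end{proof}

Being homogeneous, $F$ extends to power series and keeps its vanishing property. Use the $m=1+p+T$ variables $x,y_1,\ldots,y_p,z_1,\ldots,z_T$, and write hypersurfaces as $x=g(y,z)$. Define
$$P(g):=F\bigl(g_{z_1}(y,0),\ldots,g_{z_T}(y,0)\bigr).$$
Then $P[w]$ is non-zero and has the same weight as $F$. We claim that $\nu(P)\leq13T$.

Write $w(x,y,0)=\eps x-h_0(y)-h_1(y)x-h_2(x,y)x^2$, where $h_0(0)=h_1(0)=0$. Then $g(y,0)=\eps\xi$, where
$$\xi=X_0+X_1\xi+h_2(\eps\xi,y)\xi^2,\qquad X_0=h_0/\eps^2,\quad X_1=h_1/\eps.$$
Regard $X_0$ and $X_1$ as indeterminates for a moment. Iteration expresses $\xi$ as a power series in $X_0,X_1,y$, divisible by $X_0$, whose coefficients are polynomials in those of $w$. The series $w_x(\eps\xi,y,0)/\eps$ also has such coefficients, and its constant term is $1$. Since $g_{z_s}=-w_{z_s}/w_x$ on the hypersurface, we get
$$g_{z_s}(y,0)=\eps^{-1}\sum_{a,b\geq0}(h_0/\eps^2)^a(h_1/\eps)^b\,c_{sab}(y),$$
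where the $c_{sab}$ involve no negative power of $\eps$. Substitute this in $F$. By Proposition~\ref{prop:construct}, a non-zero term has fewer than $4T$ factors $h_0$ and fewer than $4T$ factors $h_1$. Thus $\nu(P)\leq T+8T+4T$, as claimed.

So $f=\eps^{13T}P[w]$ is a non-zero unit-invariant polynomial of degree $13T$ and weight at least $13T+i^3T/2$. If $N\geq13T$, then Corollary~\ref{cor:unit} applied to $f^{\lfloor N/(13T)\rfloor}$ gives
$$\beta(n)\geq\Bigl\lfloor\frac N{13T}\Bigr\rfloor\frac{i^3T}2\geq\frac{Ni^3}{52}.$$
For a small absolute constant $c_0>0$ and all large $n$, the choice $i=\lfloor c_0\sqrt{\log n/\log\log n}\rfloor$ ensures $13T\leq N$. The finitely many remaining $n$ are covered by $\beta(n)\geq2n$. This completes the proof of Theorem~\ref{thm:uniform}. \hfill$\square$

\end{document}
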